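\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}

\title{Irreducible spanning trees in nearly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree is homeomorphically irreducible if it has no vertex of degree two. Albertson, Berman, Hutchinson and Thomassen [JGT 1990] showed that neither regularity nor high connectivity forces such a tree, and left open the case of regular graphs of even degree at least six. We settle this case for all large degrees: for large $r$, every connected $r$-regular graph has such a tree if and only if $r$ is even. This follows from a sharp threshold. For fixed $k\ge2$, every $k$-edge-connected graph with large minimum degree $\delta$ and maximum degree at most $(k-o(1))\delta$ has a homeomorphically irreducible spanning tree, whereas there are $k$-connected graphs of maximum degree $k(\delta-1)$ with none.

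We also consider larger internal degrees. Every $k$-edge-connected regular graph of sufficiently large degree has a spanning tree whose non-leaves all have degree greater than $\sqrt k$, and this is best possible up to a factor of $2+o(1)$.
\end{abstract}

\section{Introduction}

A spanning tree is as far as possible from a Hamilton path when it branches at every non-leaf. Such a tree is called a \emph{homeomorphically irreducible spanning tree}, or \emph{HIST}. Albertson, Berman, Hutchinson and Thomassen~\cite{ABHT} proved that deciding its existence is NP-complete, and that every connected $n$-vertex graph of minimum degree at least $4\sqrt{2n}$ has one. The constant was improved by Furuya, Saito and Tsuchiya~\cite{FST}. In sparse graphs, triangles can take the place of density. Chen, Ren and Shan~\cite{CRS} found HISTs in connected, locally connected graphs, and Chen and Shan~\cite{CS} found them in connected graphs with every edge in two triangles.

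Without such local structure, the known results are largely negative. It was shown in~\cite{ABHT} that for every $k$ some $k$-connected graph has no HIST, and that regularity is not sufficient either. Hoffmann-Ostenhof, Noguchi and Ozeki~\cite{HNO} showed that cubic graphs of arbitrarily large cyclic edge-connectivity can fail to have one. Large constant minimum degree does force something weaker: by a theorem of Lyngsie and Merker~\cite{LM}, it gives a spanning tree in which no two vertices of degree two are adjacent.

In this paper we show that edge-connectivity and approximate regularity together force a HIST, and we determine the trade-off between them asymptotically.

\subsection{A sharp threshold for irreducible spanning trees}

For odd $r\ge3$ there is a simple obstruction. Take a connected $(r-1)$-regular graph, and attach a separate graph to each of its vertices by a bridge so that the result is $r$-regular. Every spanning tree contains all these bridges and induces a tree on the original graph. A leaf of the induced tree then has degree two. Regular graphs of even degree have no bridges, so this example has no even counterpart. Although $4$-regular graphs without a HIST exist, the following problem remained open; see~\cite{ABHT,GNRZ}.

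\begin{problem}\label{prob:even}
For which even $r\ge6$ is there a connected $r$-regular graph with no HIST?
\end{problem}

We show that there are at most finitely many such $r$. More generally, what matters is how the ratio of the maximum degree $\Delta(G)$ to the minimum degree $\delta(G)$ compares with the edge-connectivity.

\begin{theorem}\label{thm:hist}
Let $k\ge2$ be an integer.
\begin{enumerate}[label=\textup{(\textbf{A\arabic*})}]
\item\label{A1} For every $\eps>0$ there is $\delta_0$ such that every $k$-edge-connected graph $G$ with $\delta(G)\ge\delta_0$ and $\Delta(G)\le(k-\eps)\delta(G)$ has a HIST.
\item\label{A2} For every integer $\delta\ge k+1$ there is a $k$-connected graph with minimum degree $\delta$, maximum degree $k(\delta-1)$ and no HIST.
\end{enumerate}
\end{theorem}

A connected graph with all degrees even is $2$-edge-connected. The case $k=2$ of \ref{A1} and the example above therefore give the following.

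\begin{corollary}\label{cor:even}
There is $r_0$ such that every $2$-edge-connected $r$-regular graph with $r\ge r_0$ has a HIST. In particular, for $r\ge r_0$, every connected $r$-regular graph has a HIST if and only if $r$ is even.
\end{corollary}

\subsection{Spanning trees with large internal degrees}

Call a tree \emph{$d$-branching} if all its non-leaves have degree at least $d$. Thus a HIST is a $3$-branching spanning tree. Alon and Wormald~\cite{AW} proved that large minimum degree forces a spanning forest of large stars, and raised the question of finding spanning trees with large internal degrees. The examples above show that some further hypothesis is needed. We deduce \ref{A1} from the following theorem.

\begin{theorem}\label{thm:general}
For all integers $d\ge3$, $k\ge2$ and every $0<\eps<1$, there is $\delta_0$ such that the following holds. If $G$ is a $k$-edge-connected graph with $\delta(G)\ge\delta_0$ and
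\begin{equation}\label{eq:hyp}
(d-2)^2\,\Delta(G)\le(1-\eps)\,k\,\delta(G),
\end{equation}
then $G$ has a $d$-branching spanning tree.
\end{theorem}

The square in \eqref{eq:hyp} is necessary. Let $f(k)$ be the largest $d$ such that every $k$-edge-connected regular graph of sufficiently large degree has a $d$-branching spanning tree.

\begin{theorem}\label{thm:sqrt}
For every $k\ge2$, we have $\lceil\sqrt k\rceil+1\le f(k)\le2\lceil\sqrt k\rceil+1$. Moreover, $f(2)=3$.
\end{theorem}

To prove Theorem~\ref{thm:general}, we choose the set of non-leaves first. We grow a dominating set greedily, in the manner of Kleitman and West~\cite{KW}, adding any dominated vertex that has many undominated neighbors. When there is no such vertex, we add a union of shortest paths that can be attached through any one of $k$ edges, and we postpone the choice of that edge. These paths meet every neighborhood in few vertices. The only non-leaves that can crowd a neighborhood and still lack children are therefore the outer ends of the attaching edges. A random choice of these edges spreads their ends out, which is the source of the ratio $k$. We then distribute children using the local lemma and Hall's theorem, two tools that Alon and Wormald~\cite{AW} use for star factors.

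\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:tree} proves Theorem~\ref{thm:general}. Section~\ref{sec:constructions} gives two constructions and completes the proofs of Theorems~\ref{thm:hist} and~\ref{thm:sqrt}. Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$. A set $I\subseteq V(G)$ is a \emph{connected dominating set} if $G[I]$ is connected and every vertex outside $I$ has a neighbor in $I$. Any superset of a connected dominating set is again one.

We use two standard probabilistic results.

\begin{lemma}[Lov\'asz local lemma; see~\cite{AS}]\label{lem:lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $b$ of the others. If $ep(b+1)\le1$, then with positive probability none of them occurs.
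\end{lemma}

\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $X$ be a function of at most $n$ independent random variables, such that changing one variable changes $X$ by at most $1$. Then for $t>0$, each of $\mathbb P(X\ge\mathbb EX+t)$ and $\mathbb P(X\le\mathbb EX-t)$ is at most $\exp(-2t^2/n)$.
\end{lemma}

We apply Hall's theorem in the following form.

\begin{lemma}\label{lem:hall}
Let $(T_v)_{v\in W}$ be a finite family of nonempty finite sets, and let $(a_v)_{v\in W}$ be positive integers. Suppose that every element $z$ satisfies
\[
\sum_{v:\,z\in T_v}\frac{a_v}{|T_v|}\le1.
\]
Then there are pairwise disjoint sets $T'_v\subseteq T_v$ with $|T'_v|=a_v$.
\end{lemma}

\begin{proof}
For every $W'\subseteq W$,
\[
\sum_{v\in W'}a_v=\sum_{v\in W'}\sum_{z\in T_v}\frac{a_v}{|T_v|}\le\Big|\bigcup_{v\in W'}T_v\Big|.
\]
Now apply Hall's theorem to the family containing $a_v$ copies of each $T_v$.
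\end{proof}

The last lemma lets us treat connectivity and degrees separately.

\begin{lemma}\label{lem:extend}
Let $I$ be a connected dominating set of $G$, and let $F$ be a spanning forest of $G$. Suppose that every vertex of $I$ has degree at least $d$ in $F$, and that every other vertex has exactly one neighbor in $F$, which lies in $I$. Then $G$ has a $d$-branching spanning tree.
\end{lemma}

\begin{proof}
Extend $F[I]$ to a spanning tree of $G[I]$, and add the remaining edges of $F$. The result is a spanning tree that contains $F$ and in which every vertex outside $I$ is a leaf.
\end{proof}

\section{Finding a branching spanning tree}\label{sec:tree}

We first build a dominating set in which some connections are left undecided. In Section~\ref{sec:random} we make these connections at random, and in Section~\ref{sec:forest} we find the forest required by Lemma~\ref{lem:extend}.

\subsection{Hubs and pieces}

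\begin{lemma}\label{lem:skeleton}
Let $k,M$ be positive integers, and let $G$ be a $k$-edge-connected graph with $\delta(G)\ge M$. Then there are pairwise disjoint vertex sets $H,P_1,\dots,P_m$, where $m\ge0$, and edge sets $E_1,\dots,E_m$ with the following properties. Each $E_i$ consists of $k$ edges having one end in $P_i$, called the \emph{head}, and the other end outside $P_i$, called the \emph{tail}. Moreover, writing $P=P_1\cup\dots\cup P_m$,
\begin{enumerate}[label=\textup{(\textbf{B\arabic*})}]
\item\label{B1} there are pairwise disjoint sets $C_h\subseteq N(h)\setminus P$, for $h\in H$, each of size at least $M$;
\item\label{B2} every vertex of $G$ has at most $M+3k$ neighbors in $P$; and
\item\label{B3} if $Z$ contains the tail of some edge of $E_i$ for every $i$, then $H\cup P\cup Z$ is a connected dominating set.
\end{enumerate}
\end{lemma}

We call the vertices of $H$ \emph{hubs} and the sets $P_i$ \emph{pieces}.

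\begin{proof}
Let $A$ denote the set of vertices placed in $H$ or in a piece so far. Let $U$ denote the set of vertices that are neither in $A$ nor adjacent to $A$. Start with an arbitrary hub $h_0$, and put $C_{h_0}=N(h_0)$. While $U\ne\varnothing$, perform the first of the following steps that applies.

\smallskip
\emph{Hub step.} If some $h\notin U$ has at least $M$ neighbors in $U$, make $h$ a hub and put $C_h=N(h)\cap U$.

\smallskip
\emph{Piece step.} Otherwise, take a component $K$ of $G[U]$ and a vertex $w$ of $K$. Since $h_0\notin U$, at least $k$ edges leave $K$. Let $E_i$ consist of $k$ of them, where $i$ is the next unused index. For each of these edges, take a shortest path in $K$ from $w$ to its end in $K$. Let $P_i$ be the union of the vertex sets of these $k$ paths.

\smallskip
Each step makes $U$ smaller, so the process terminates. The sets $P_i$, and the sets $C_h$ with $h\ne h_0$, are chosen inside the current $U$ and leave $U$ at once. Also $C_{h_0}$ never meets $U$. Hence all these sets are pairwise disjoint, which gives \ref{B1}.

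A vertex outside $U$ with a neighbor in $U$ does not lie in $A$, and so it has a neighbor in $A$. This applies to each new hub and to each tail of a new set $E_i$. In particular, the sets $H,P_1,\dots,P_m$ are disjoint.

Let $Z$ be as in \ref{B3}. A new hub is adjacent to the preceding set $A$. A new piece is connected, and is joined to the preceding set $A$ through a tail in $Z$. By induction, $H\cup P$ lies in one component of $G[H\cup P\cup Z]$. At termination $H\cup P$ is dominating, so \ref{B3} follows.

For \ref{B2}, fix a vertex $y$. Suppose that $y\notin U$ at the start of some piece step. As no hub step applies, $y$ has fewer than $M$ neighbors in $U$. The current piece and all later ones lie in $U$, so together they contain fewer than $M$ neighbors of $y$.

It remains to consider the piece steps that start with $y\in U$. At most one of them produces a piece containing a neighbor of $y$, because $y$ then leaves $U$. At that step $y$ belongs to $K$, so any two neighbors of $y$ in $K$ are at distance at most two in $K$. Thus $y$ has at most three neighbors on each of the $k$ shortest paths, and \ref{B2} follows.
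\end{proof}

\subsection{Random attachments and choice of parameters}\label{sec:random}

For the rest of this section, let $G$ be as in Theorem~\ref{thm:general}, and write $\delta=\delta(G)$ and $\Delta=\Delta(G)$. By \eqref{eq:hyp}, we have $\Delta\le k\delta$. Set
\[
\eta:=\frac{\eps}{4},\qquad L:=\left\lceil\frac{18dk}{\eta}\right\rceil,\qquad M:=\left\lceil\frac{4\Delta}{L}\right\rceil.
\]
We take $\delta$ sufficiently large in terms of $d,k,\eps$. In particular,
\begin{equation}\label{eq:M}
M+3k\le\frac{5\Delta}{L}\le\frac{\eta\delta}{2}.
\end{equation}
Apply Lemma~\ref{lem:skeleton} with this $M$. We attach the pieces in two rounds, each of which \emph{selects} some edges.

\smallskip
\emph{Greedy round.} Initially every piece is unattached. While some vertex $v$ is the tail of at least $d-1$ edges in the sets $E_i$ of unattached pieces, select all those edges and declare their pieces attached. Let $Z_0$ be the set of vertices $v$ used in this round.

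\smallskip
\emph{Random round.} For each remaining piece $P_i$, independently select one edge of $E_i$ uniformly at random. Let $Z_1$ be the set of tails of these edges.

\smallskip
The selected edges of any one piece have a common tail. Since $G$ is simple and the pieces are disjoint,
\begin{equation}\label{eq:heads}
\text{the selected edges have pairwise distinct heads, all in }P.
\end{equation}
After the greedy round, each vertex is the tail of at most $d-2$ edges belonging to unattached pieces. Hence
\begin{equation}\label{eq:prob}
\mathbb P(v\in Z_1)\le\frac{d-2}{k}\qquad\text{for every }v\in V(G).
\end{equation}
Finally, give each vertex an independent, uniformly random \emph{level} in $\{1,\dots,L\}$. Let $V_j$ be the set of vertices of level $j$.

\begin{lemma}\label{lem:random}
With positive probability, the following hold for every vertex $y$ and every level $j$.
\begin{enumerate}[label=\textup{(\textbf{C\arabic*})}]
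\item\label{C1} $|N(y)\cap V_j|\le2\Delta/L$.
\item\label{C2} $|(N(y)\cap V_j)\setminus P|\ge(1-\eta)\delta/L$.
\item\label{C3} $|N(y)\cap V_j\cap Z_1|\le\dfrac{(1-3\eta)\delta}{(d-2)L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first quantity has expectation at most $\Delta/L$. The set $P$ is not random, so by \ref{B2} and \eqref{eq:M} the second has expectation at least $(1-\eta/2)\delta/L$. By \eqref{eq:prob} and \eqref{eq:hyp}, the third has expectation at most
\[
\frac{(d-2)\Delta}{kL}\le\frac{(1-4\eta)\delta}{(d-2)L}.
\]
Thus a violation of any of the three inequalities requires a deviation of at least $t:=\eta\delta/(dL)$ from the expectation.

For fixed $y$, these quantities depend on the levels of at most $\Delta$ vertices and on the selected edges of at most $(d-2)\Delta$ pieces. Changing one of these variables changes each quantity by at most $1$. Let $\mathcal B_y$ be the event that one of the $3L$ inequalities at $y$ fails. By Lemma~\ref{lem:mcd} and $\Delta\le k\delta$,
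\[
\mathbb P(\mathcal B_y)\le3L\exp\left(-\frac{2t^2}{d\Delta}\right)\le3L\exp\left(-\frac{2\eta^2\delta}{kd^3L^2}\right).
\]
The level of a vertex affects at most $\Delta$ of these events. A piece has at most $k$ tails, so its selected edge affects at most $k\Delta$ of them. Hence $\mathcal B_y$ is mutually independent of all but at most $dk\Delta^2\le dk^3\delta^2$ other events. For large $\delta$, Lemma~\ref{lem:lll} applies.
\end{proof}

\subsection{Building the forest}\label{sec:forest}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix an outcome satisfying Lemma~\ref{lem:random}, and put
\[
S:=P\cup V_1\cup V_L,\qquad D:=V_1\setminus P,\qquad I:=H\cup S\cup Z_0\cup Z_1.
\]
Every piece has a selected edge, so $I$ is a connected dominating set by \ref{B3}. By \ref{C2}, every vertex has a neighbor in $D$. The vertices of $D$ will be the roots of our forest.

We assign a demand $a_v$ and a target set $T_v\subseteq N(v)\setminus(P\cup V_1)$ to three kinds of vertices.
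\begin{itemize}
\item For $v\in S$, let $a_v=d$ and $T_v=N(v)\setminus(P\cup V_1)$. By \ref{C2}, we have $|T_v|\ge(L-1)(1-\eta)\delta/L\ge\delta/2$.
\item For $v\in H\setminus S$, let $a_v=d$ and $T_v=C_v\setminus V_1$. By \ref{B1} and \ref{C1}, we have $|T_v|\ge M-2\Delta/L\ge2\Delta/L$.
\item For $v\in Z_1\setminus(H\cup S)$, the level $j$ of $v$ satisfies $2\le j\le L-1$. Let $a_v=d-2$ and $T_v=(N(v)\cap V_{j+1})\setminus P$. By \ref{C2}, we have $|T_v|\ge(1-\eta)\delta/L$.
\end{itemize}

\begin{claim}\label{claim:hall}
There are pairwise disjoint sets $T'_v\subseteq T_v$ with $|T'_v|=a_v$.
\end{claim}

\begin{poc}
We check the condition of Lemma~\ref{lem:hall} at a vertex $z$. By \ref{B2}, \eqref{eq:M} and \ref{C1}, the vertex $z$ has at most $9\Delta/L$ neighbors in $S$. Vertices of the first kind therefore contribute at most
\[
\frac{9\Delta}{L}\cdot\frac{2d}{\delta}\le\frac{18dk}{L}\le\eta.
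\]
By \ref{B1}, at most one vertex of the second kind contributes, and its contribution is at most $dL/(2\Delta)\le\eta$. Contributing vertices of the third kind are neighbors of $z$ on the level immediately below that of $z$. By \ref{C3}, they contribute at most
\[
\frac{(1-3\eta)\delta}{(d-2)L}\cdot\frac{(d-2)L}{(1-\eta)\delta}=\frac{1-3\eta}{1-\eta}\le1-2\eta.
\]
The three contributions sum to at most $1$.
\end{poc}

Form a digraph $\vec F$ on $V(G)$ as follows. Direct every selected edge from its tail to its head, and add an arc from $v$ to each vertex of $T'_v$. The sets $T'_v$ avoid $P\cup V_1$. Together with \eqref{eq:heads}, this shows that every vertex has in-degree at most one, and that the vertices of $D$ have in-degree zero.

Every arc starts in $I$, and vertices of $H\cup S$ have out-degree at least $d$. Every other vertex of $I$ has out-degree at least $d-1$. Indeed, a vertex of $Z_0$ is the tail of at least $d-1$ selected edges. A vertex of $Z_1\setminus(H\cup S)$ is the tail of at least one, and has $d-2$ further arcs.

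\begin{claim}\label{claim:cycles}
Every directed cycle of $\vec F$, including any of length two, meets $H\cup S$.
\end{claim}

\begin{poc}
Suppose that a directed cycle avoids $H\cup S$. It contains no selected edge, since their heads lie in $P\subseteq S$. So each of its arcs goes from a vertex $v$ of the third kind into $T_v$, and raises the level by one. This is impossible on a cycle.
\end{poc}

As all in-degrees are at most one, the directed cycles of $\vec F$ are vertex-disjoint. On each of them, choose a vertex of $H\cup S$ and delete the arc of the cycle that leaves it. The digraph is now acyclic, and every vertex of $I$ still has out-degree at least $d-1$. The vertices of $D$ lie on no directed cycle, so they still have out-degree at least $d$.

Next, for each vertex $v\notin D$ of in-degree zero, add an arc to $v$ from one of its neighbors in $D$. This creates no directed cycle, because no arc enters $D$. Every vertex outside $D$ now has in-degree exactly one.

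An acyclic digraph with all in-degrees at most one is an orientation of a forest. Call this forest $F$. A vertex of $D$ has at least $d$ children, and a vertex of $I\setminus D$ has a parent and at least $d-1$ children. A vertex outside $I$ has no children, and its parent lies in $I$. Lemma~\ref{lem:extend} now gives a $d$-branching spanning tree.
\end{proof}

\section{The constructions}\label{sec:constructions}

Both constructions attach dense graphs to disjoint groups of vertices in a core. Every spanning tree must then have a non-leaf in each group, and the core has too few tree edges to supply all of them.

\subsection{Sharpness of the degree ratio}

\begin{definition}\label{def:ratio}
Let $k\ge2$ and $\delta\ge k+1$. Take disjoint sets $A_1,\dots,A_{\delta-1}$ of size $k$ and a further set $B$ of size $\delta-1$. Join every vertex of $B$ to every vertex of $A_1\cup\dots\cup A_{\delta-1}$. For each $i$, add a new copy $Q_i$ of $K_{\delta+1}$ and a matching of size $k$ between $A_i$ and $Q_i$. Call the resulting graph $G_1(k,\delta)$.
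\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:hist}]
For \ref{A1}, we may assume that $\eps<1$. Apply Theorem~\ref{thm:general} with $d=3$ and with $\eps/k$ in place of $\eps$.

For \ref{A2}, consider $G_1(k,\delta)$. Vertices of the sets $A_i$ have degree $\delta$, and vertices of $B$ have degree $k(\delta-1)$. Vertices of the cliques have degree $\delta$ or $\delta+1$, and $\delta+1\le k(\delta-1)$. The complete bipartite core is $k$-connected because $\delta-1\ge k$. Each clique is attached to it by $k$ disjoint edges, so the whole graph is $k$-connected.

Suppose that $T$ is a HIST. For each $i$, a shortest path in $T$ from $Q_i$ to $B$ has an internal vertex $a_i\in A_i$. This vertex has degree at least three in $T$, and it has only one neighbor outside $B$ in the whole graph. Hence $T$ has at least two edges from $a_i$ to $B$. The $2(\delta-1)$ vertices of $B\cup\{a_1,\dots,a_{\delta-1}\}$ thus span at least $2(\delta-1)$ edges of $T$. This is impossible in a tree.
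\end{proof}

\subsection{Regular graphs with small internal degrees}

To obtain regular examples, we delete a matching from each clique and use its ends for the attachments. Blocks of this form were used by Chen, Liu, Wei and Yang~\cite{CLWY} to construct regular expanders with no long cycle.

\begin{definition}\label{def:regular}
Let $s,t$ be positive integers with $st$ even. Let $q$ be a sufficiently large even integer, and put $r=qs-1$. The \emph{core} is obtained from $K_{r+1}$ by deleting a $t$-regular spanning subgraph, which exists since $r+1$ is even. Partition the core into sets $A_1,\dots,A_q$ of size $s$. For each $i$, add a new copy $Q_i$ of $K_{r+1}$ with a matching of size $st/2$ deleted. Join each vertex of $A_i$ to $t$ ends of this matching, using every end exactly once. Call the resulting graph $G_2(s,t,q)$.
\end{definition}

\begin{proposition}\label{prop:regular}
The graph $G_2(s,t,q)$ is $r$-regular and $st$-edge-connected, and each of its spanning trees has a non-leaf of degree at most $s+t$.
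\end{proposition}

\begin{proof}
The attaching edges restore exactly the degrees that were deleted, so the graph is $r$-regular. The core and each $Q_i$ have $r+1$ vertices and minimum degree at least $r-t$. In any of these graphs, a set of $a$ vertices with $1\le a\le(r+1)/2$ sends at least $a(r-t-a+1)$ edges to the other vertices. For large $q$, this is at least $r-t\ge st$. Each $Q_i$ is joined to the core by $st$ edges, so the whole graph is $st$-edge-connected.

Let $T$ be a spanning tree, and let $Z$ be the set of its non-leaves in the core. The set $A_i$ separates $Q_i$ from the rest of the core, so $Z$ meets every $A_i$. Hence $|Z|\ge q$.

The tree $T$ has fewer than $qs$ edges inside the core, and fewer than $|Z|$ edges inside $Z$. It has at most $t|Z|$ edges from $Z$ to the graphs $Q_i$. Therefore
\[
\sum_{z\in Z}d_T(z)<qs+|Z|+t|Z|\le(s+t+1)|Z|,
\]
and some vertex of $Z$ has degree at most $s+t$.
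\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $s=\lceil\sqrt k\rceil\ge2$. Since $(s-1)^2<k$, Theorem~\ref{thm:general} applies to regular graphs with $d=s+1$ and a suitable $\eps>0$. Thus $f(k)\ge s+1$.

Let $t$ be the even member of $\{s,s+1\}$. Then $st\ge k$, and Proposition~\ref{prop:regular} with $q\to\infty$ gives $f(k)\le s+t\le2s+1$. The graphs $G_2(1,2,q)$ show that $f(2)\le3$, so $f(2)=3$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The two constructions exhibit different obstructions. In $G_1(k,\delta)$, a $1/k$ proportion of the vertices on one side of the core must be non-leaves. This matches the probability in \eqref{eq:prob} for $d=3$. In $G_2(s,t,q)$, the edges of each small cut are concentrated on only $s$ core vertices. Each of these can gain at most $t$ neighbors across the cut, and balancing $s$ against $t$ produces the square root.

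\subsection{Limits of the method and open problems}

Corollary~\ref{cor:even} answers Problem~\ref{prob:even} for all but finitely many $r$. It does not decide the small degrees, since Lemma~\ref{lem:random} needs large neighborhoods. The first case remains open.

\begin{problem}
Does every connected $6$-regular graph have a HIST?
\end{problem}

Theorem~\ref{thm:hist} locates the threshold for the maximum degree at $(k+o(1))\delta$. The error term might be bounded.

\begin{problem}
For each $k\ge2$, is there a constant $c_k$ such that every $k$-edge-connected graph $G$ with $\Delta(G)\le k\delta(G)-c_k$ has a HIST?
\end{problem}

Finally, our bounds on $f(k)$ differ by a factor of about two.

\begin{problem}
Does $f(k)/\sqrt k$ converge, and if so, what is its limit?
\end{problem}

\end{document}
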